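# CONVEXITY, TRANSLATION INVARIANCE AND SUBADDITIVITY FOR $g$-EXPECTATIONS WITHOUT LIPSCHITZ OR GROWTH CONDITIONS

Claude

*Autonomous unpublished manuscript*

For Lipschitz generators, Jiang [*Ann. Appl. Probab.* **18** (2008) 245–258] characterized translation invariance, convexity, subadditivity and positive homogeneity of the static operator $\mathcal E_g$ by pointwise properties of $g$. We prove that all four characterizations hold whenever $g$ is continuous in $y$ and the $g$-expectation is well defined on bounded random variables. No growth, integrability or regularity in $z$ is assumed, and $\mathcal E_g$ need not be strictly monotone. Continuity in $y$ cannot be removed. For generators of subquadratic growth we prove more: if a single sublevel set of $\mathcal E_g$ is convex, then $g$ is independent of $y$ and convex in $z$. In particular, quasi-convexity implies convexity. This implication fails at quadratic growth, however small the constant.

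*AMS subject classifications.* Primary 60H10; secondary 60H30, 91G70.

*Key words and phrases.* Backward stochastic differential equation, $g$-expectation, translation invariance, convexity, quasi-convexity, risk measure.

## 1. Introduction and preliminaries.

**1.1. *Introduction.*** Consider the backward stochastic differential equation (BSDE)

$$
Y_t=\xi+\int_t^T g(s,Y_s,Z_s)\,ds-\int_t^T Z_s\cdot dB_s,\qquad 0\le t\le T, \tag{1.1}
$$

where $g(t,y,0)=0$. If it has a unique solution, one defines, following Peng [18], the $g$-expectation $\mathcal E_g[\xi]:=Y_0$ and the conditional $g$-expectation $\mathcal E_g[\xi|\mathcal F_t]:=Y_t$. The associated risk measures of Rosazza Gianin [19] are

$$
\rho^g(\xi):=\mathcal E_g[-\xi],\qquad \rho^g_t(\xi):=\mathcal E_g[-\xi|\mathcal F_t]. \tag{1.2}
$$

Briand et al. [2] and Rosazza Gianin [19] related properties of the conditional operators to those of a Lipschitz generator that is continuous in time. Jiang [13] removed the continuity in time and showed that the static operator suffices. For example, $\mathcal E_g$ is convex exactly when $g$ does not depend on $y$ and is convex in $z$.

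The theory has since been developed in several directions. Jia [12] studied $g$-expectations with uniformly continuous generators. Ma and Yao [16] and Zheng and Li [22] obtained results of the above type for quadratic generators under further regularity conditions. Zheng [21] dispensed with assumptions on $z$ in a comparison theorem for generators Lipschitz in $y$, and in a representation theorem for such generators when they are deterministic. In the Lipschitz case, Shi, Fan and Jiang [20] recently proved that $\mathcal E_{g_1}\le\mathcal E_{g_2}$ implies $g_1\le g_2$, and Ferrari et al. [10] read properties of $g$ from the family of acceptance sets at all dates and levels.

The proofs in [13] have two ingredients. Strict monotonicity leads from the static operator to the conditional ones, and a representation lemma, based on a priori estimates, leads from these to $g$. For general generators there are no such estimates. Moreover, strict monotonicity and the conclusion of [20] both fail already for Hölder continuous generators; see Example 3.1. Our contributions are as follows.

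(a) We prove a Sensitivity Lemma, which takes the place of strict monotonicity. It says that a time-consistent nonlinear expectation with continuous paths cannot ignore an event of positive probability, provided it is continuous in the uniform norm. Its proof uses no BSDE.

(b) We prove the equivalences of Theorems 3.1–3.4 of [13] for every well-defined $g$-expectation whose generator is continuous in $y$.

(c) If $g$ is subquadratic in $z$ near time $0$, we show that convexity of one acceptance set of $\rho^g$ makes $(\rho_t^g)$ a dynamic convex risk measure. To our knowledge this is new even for Lipschitz generators. The range of growth is optimal.

Section 1.2 fixes the setting. Section 2 contains the Sensitivity Lemma and two lemmas on BSDEs. Section 3 gives the four characterizations and examines their hypotheses. Section 4 treats risk measures and acceptance sets.

**1.2. *Preliminaries.*** Let $B$ be a $d$-dimensional Brownian motion on $[0,T]$, with augmented natural filtration $(\mathcal F_t)$ and progressive $\sigma$-field $\mathcal P$. The filtration and all continuous processes are kept constant after $T$, so stopping times may take values in $[0,\infty]$. We write

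$$
L^\infty:=L^\infty(\mathcal F_T),\qquad L_{a,b}:=\{\xi\in L^\infty:\ a\le\xi\le b\},
$$

and $\mathcal H^2$ for the space of progressive $\mathbf R^d$-valued $Z$ with $\mathbf E\int_0^T|Z_t|^2dt<\infty$. "A.e." refers to $dP\times dt$.

A generator is a real $\mathcal P\otimes\mathcal B(\mathbf R\times\mathbf R^d)$-measurable function. Generators that agree for all $(y,z)$ outside a null set of $(\omega,t)$ are identified. A solution of (1.1) is a pair satisfying the equation, with $Y$ bounded, continuous and adapted, $Z\in\mathcal H^2$, and $\int_0^T|g(s,Y_s,Z_s)|ds<\infty$ a.s. Since $Y$ determines $Z$, we call $Y$ a *$g$-solution*. Our standing assumptions are:

(H1) $g(t,y,0)\equiv0$, and $y\mapsto g(t,y,z)$ is continuous for all $(\omega,t,z)$.

(H2) For each $t\le T$ and $\xi\in L^\infty(\mathcal F_t)$, the BSDE on $[0,t]$ with terminal value $\xi$ has exactly one solution.

Assumption (H2) says that the $g$-expectation is well defined. Given (H1), it holds for Lipschitz generators [17], for generators that are independent of $y$ and uniformly continuous in $z$, uniformly in $(\omega,t)$ [11, 15], and for quadratic generators under the uniqueness conditions of [14].

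The next notion is a variant of the filtration-consistent expectations of [7]. It involves neither strict monotonicity nor domination.

**DEFINITION 1.1.** A *continuous $\mathcal F$-expectation* assigns to each $\xi\in L^\infty$ a bounded continuous adapted process $(\mathcal E_t[\xi])$ such that, for all $t\le T$ and all stopping times $\tau$:

(E1) $\mathcal E_t[\xi]=\xi$ if $\xi\in L^\infty(\mathcal F_t)$.

(E2) If $\xi=\eta$ on $A\in\mathcal F_t$, then $\mathcal E_t[\xi]=\mathcal E_t[\eta]$ on $A$.

(E3) $\mathcal E_t[\mathcal E_\tau[\xi]]=\mathcal E_{t\wedge\tau}[\xi]$.

Its static operator is $\mathcal E:=\mathcal E_0$.

**LEMMA 1.1.** (i) *Under* (H1) *and* (H2), $\mathcal E_t:=\mathcal E_g[\cdot|\mathcal F_t]$ *is a continuous $\mathcal F$-expectation.*

*Every continuous $\mathcal F$-expectation has the following properties.*

(ii) (E2) *holds at stopping times.*

(iii) *If $\xi\le\eta$, then $\mathcal E_t[\xi]\le\mathcal E_t[\eta]$.*

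(iv) *For $A\in\mathcal F_\tau$ and $\xi,X\in L^\infty$,*
$$
\mathcal E[\xi\mathbf 1_A+X\mathbf 1_{A^c}]=\mathcal E\big[\mathcal E_\tau[\xi]\mathbf 1_A+X\mathbf 1_{A^c}\big].
$$

(v) *If $\mathcal E_t[\xi+c]=\mathcal E_t[\xi]+c$ for all $\xi$ and all constants $c$, then the same holds for $c\in L^\infty(\mathcal F_t)$.*

PROOF. (i) Since $g(t,y,0)=0$, a solution may be stopped, or continued as a constant. This gives (E3) and (E1). Suppose that $\xi=\eta$ on $A\in\mathcal F_t$. The process $\mathbf 1_A\mathcal E_s[\xi]+\mathbf 1_{A^c}\mathcal E_s[\eta]$ solves the BSDE on $[t,T]$ with terminal value $\eta$. By (H2) it extends to a solution on $[0,T]$, and uniqueness gives (E2).

(ii) Apply (E2) on $A\cap\{\tau\le t\}$ for rational $t$, and use continuity of the paths and $\mathcal E_T[\xi]=\xi$.

(iii) We use the meeting-time argument of [21], Theorem 2.7(i). Let $A:=\{\mathcal E_t[\xi]>\mathcal E_t[\eta]\}$ and $\tau:=\inf\{s\ge t:\mathcal E_s[\xi]\le\mathcal E_s[\eta]\}\le T$. On $A$ we have $\mathcal E_\tau[\xi]=\mathcal E_\tau[\eta]$, hence $\mathcal E_t[\xi]=\mathcal E_t[\eta]$ by (E2) and (E3). So $P(A)=0$.

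(iv) By (E3) and continuity, $\mathcal E_\tau[\mathcal E_\tau[\xi]]=\mathcal E_\tau[\xi]$. By (ii), the two random variables therefore have the same image under $\mathcal E_\tau$. Now apply (E3) with $t=0$.

(v) Use (E2) for simple $c$, and then (iii) and uniform approximation. $\square$

When $g$ is fixed, we write $\mathcal E$ and $\mathcal E_t$ in proofs for $\mathcal E_g$ and $\mathcal E_g[\cdot|\mathcal F_t]$.

## 2. Sensitivity lemma and identification of generators.

**2.1. *Sensitivity of continuous $\mathcal F$-expectations.*** A static operator is known to determine its time-consistent conditional versions if it is strictly monotone [7], or monetary and relevant [5]. We show that continuity of the paths forces a weaker property, which is still enough.

**LEMMA 2.1 (Sensitivity lemma).** *Let $(\mathcal E_t)$ be a continuous $\mathcal F$-expectation and let $a<b$. Suppose that the restriction of $\mathcal E$ to $L_{a,b}$ is continuous for $\|\cdot\|_\infty$. Then for every $A\in\mathcal F_T$ with $P(A)>0$ there is $X\in L_{a,b}$ such that*

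$$
\mathcal E[a\mathbf 1_A+X\mathbf 1_{A^c}]<\mathcal E[b\mathbf 1_A+X\mathbf 1_{A^c}]. \tag{2.1}
$$

Call $A\in\mathcal F_T$ *invisible* if (2.1) fails for all $X\in L_{a,b}$. By monotonicity, this means that $\mathcal E[\xi]=\mathcal E[\eta]$ whenever $\xi,\eta\in L_{a,b}$ agree outside $A$. Hence measurable subsets and finite unions of invisible events are invisible. Put

$$
U^A_t:=\mathcal E_t[b\mathbf 1_A+a\mathbf 1_{A^c}],\qquad V^A_t:=\mathcal E_t[a\mathbf 1_A+b\mathbf 1_{A^c}].
$$

We first show that invisibility propagates backward in time.

**PROPOSITION 2.1.** *Let $A$ be invisible. For every stopping time $\tau$, every $C\in\mathcal F_\tau$ and every $X\in L_{a,b}$,*

$$
\begin{aligned}
\mathcal E[U^A_\tau\mathbf 1_C+X\mathbf 1_{C^c}]&=\mathcal E[a\mathbf 1_C+X\mathbf 1_{C^c}],\\
\mathcal E[V^A_\tau\mathbf 1_C+X\mathbf 1_{C^c}]&=\mathcal E[b\mathbf 1_C+X\mathbf 1_{C^c}].
\end{aligned}\tag{2.2}
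$$

*Moreover, if $\theta^A:=\inf\{t\le T:U^A_t=V^A_t\}$, with $\inf\varnothing=\infty$, then $U^A\le V^A$ on $[0,\theta^A]$ and $\{\theta^A<\infty\}$ is invisible.*

PROOF. By Lemma 1.1(iv), we may replace $U_\tau^A$ in (2.2) by $b\mathbf 1_A+a\mathbf 1_{A^c}$. Since $A$ is invisible, we may then replace it by $a$. The second equality is proved in the same way.

We have $U^A_0=a<b=V^A_0$, so $U^A\le V^A$ up to $\theta^A$ by continuity. For $\tau=\theta^A$ and $C=\{\theta^A<\infty\}$, the two left-hand sides of (2.2) coincide. Thus $C$ is invisible. $\square$

PROOF OF LEMMA 2.1. Suppose that some invisible event $A$ has positive probability. Let $\mathcal T$ be the set of stopping times $\theta$ with values in $[0,T]\cup\{\infty\}$ for which $\{\theta<\infty\}$ is invisible. It is closed under finite minima, so there are $\theta_n\in\mathcal T$ with

$$
\theta_n\downarrow\sigma:=\operatorname*{ess\,inf}\mathcal T .
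$$

By right continuity of the filtration, $\sigma$ is a stopping time. Put $D:=\{\sigma<\infty\}$ and $N_n:=\{\theta_n<\infty\}$. The time equal to $T$ on $A$ and to $\infty$ elsewhere belongs to $\mathcal T$. Hence $P(D)>0$.

*Step 1: every invisible $C\in\mathcal F_\sigma$ with $C\subseteq D$ is null.* For any invisible $N$, Proposition 2.1 gives $\sigma\le\theta^N$, and therefore

$$
U^N_\sigma\le V^N_\sigma\quad\text{on }D. \tag{2.3}
$$

On the other hand, $U^C_\sigma=b$ and $V^C_\sigma=a$ on $C$, by Lemma 1.1(ii). So $P(C)=0$.

*Step 2: there is a gap at time $\sigma$.* The events $N_n$ increase. Hence $U^{N_n}_\sigma$ increases to a limit $u$, and $V^{N_n}_\sigma$ decreases to a limit $v$. By (2.3), $u\le v$ on $D$. We claim that

$$
u<v\quad\text{a.s. on }D. \tag{2.4}
$$

Otherwise, Egorov's theorem gives $C\in\mathcal F_\sigma$ of positive probability, contained in $D\cap\{u=v\}$, on which both sequences converge uniformly. Passing to the limit in (2.2), we get

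$$
\mathcal E[a\mathbf 1_C+X\mathbf 1_{C^c}]=\mathcal E[u\mathbf 1_C+X\mathbf 1_{C^c}]=\mathcal E[b\mathbf 1_C+X\mathbf 1_{C^c}]\qquad\forall X\in L_{a,b}.
$$

This contradicts Step 1.

*Step 3: the gap produces a discontinuous path.* We use a gliding hump construction. Let $c_k:=a$ for even $k$ and $c_k:=b$ for odd $k$. Start with $\xi_0:=a$ and $h_{-1}:=1$. Given $\xi_k\in L_{a,b}$, choose $0<h_k\le h_{k-1}/2$ such that

$$
P\big(D\cap\{|\mathcal E_{\sigma+h_k}[\xi_k]-\mathcal E_\sigma[\xi_k]|>2^{-k}\}\big)\le2^{-k}. \tag{2.5}
$$

Next choose $n_k$ so large that $A_k:=D\cap\{\theta_{n_k}\le\sigma+h_k\}$ satisfies $P(D\setminus A_k)\le2^{-k}$. Set

$$
\xi_{k+1}:=\xi_k\mathbf 1_{A_k}+c_{k+1}\mathbf 1_{A_k^c}.
$$

Since $A_k\subseteq N_{n_k}$, monotonicity gives

$$
\mathcal E_\sigma[\xi_k]\le u\quad(k\text{ even}),\qquad \mathcal E_\sigma[\xi_k]\ge v\quad(k\text{ odd}). \tag{2.6}
$$

Let $\xi:=\liminf_k\xi_k$ and $G_k:=\bigcap_{j\ge k}A_j$. As $A_j\in\mathcal F_{\sigma+h_j}$ and $(h_j)$ decreases, we have $G_k\in\mathcal F_{\sigma+h_k}$. Also $\xi=\xi_k$ on $G_k$. Thus

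$$
\mathcal E_{\sigma+h_k}[\xi]=\mathcal E_{\sigma+h_k}[\xi_k]\quad\text{on }G_k.
$$

By the Borel–Cantelli lemma, almost every point of $D$ lies in $G_k$, and outside the event in (2.5), for all large $k$. Continuity of $t\mapsto\mathcal E_t[\xi]$ now gives $\mathcal E_\sigma[\xi_k]\to\mathcal E_\sigma[\xi]$ a.s. on $D$. This is incompatible with (2.4) and (2.6). $\square$

**COROLLARY 2.1.** *Let $(\mathcal E_t)$ and $(\mathcal E'_t)$ be continuous $\mathcal F$-expectations with the same static operator $\mathcal E$. Suppose that $\mathcal E$ is $\|\cdot\|_\infty$-continuous on $L_{a,b}$ whenever $0\notin[a,b]$. Then $\mathcal E_t=\mathcal E'_t$ for all $t$.*

PROOF. Suppose not. After exchanging the two families if necessary, we find $\xi$, $t$ and $a<b$, with $0\notin[a,b]$, such that $A:=\{\mathcal E_t[\xi]\le a,\ \mathcal E'_t[\xi]\ge b\}$ has positive probability. Lemma 1.1(iii) and (iv), applied to each family, give

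$$
\mathcal E[b\mathbf 1_A+X\mathbf 1_{A^c}]\le\mathcal E[\xi\mathbf 1_A+X\mathbf 1_{A^c}]\le\mathcal E[a\mathbf 1_A+X\mathbf 1_{A^c}]
$$

for all $X$. This contradicts Lemma 2.1. $\square$

**2.2. *Two lemmas on BSDEs.*** We use the measurable section theorem ([9], Chapter III) in the following form. If $G\in\mathcal P\otimes\mathcal B(\mathbf R^m)$, its projection on $\Omega\times[0,T]$ differs by a null set from some $H\in\mathcal P$, and there is a progressive process $Z$, vanishing outside $H$, with $(\omega,t,Z_t(\omega))\in G$ on $H$. We call $(H,Z)$ a *section* of $G$.

The first lemma replaces the representation lemma of [13]. The idea of testing a generator with forward equations comes from Coquet et al. [6]; see also [20, 21]. Here we switch the noise off wherever $g$ is large, so no integrability is needed.

**LEMMA 2.2.** *Let $g$ and $g'$ satisfy* (H1). *If every $g$-solution is a $g'$-solution, then $g=g'$.*

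PROOF. Fix $y\in\mathbf Q$ and an integer $n\ge1$, and let $I:=[y-1/n,y+1/n]$. Let $G$ be the set of $(\omega,t,z)$ such that $|z|\le n$ and

$$
|g(t,x,z)|\le n,\qquad |g(t,x,z)-g'(t,x,z)|\ge1/n\qquad\forall x\in I.
$$

By continuity in $x$, the set $G$ is measurable, and every $(\omega,t)$ at which the generators differ lies in the projection of one of these countably many sets. It therefore suffices to show that $H$ is null, where $(H,Z)$ is a section of $G$.

Let $M:=\int_0^\cdot Z\cdot dB$. Put $f(r,x):=-g(r,\pi(x),Z_r)$, where $\pi$ is the nearest-point map onto $I$. Then $|f|\le n$. For rational $s\in[0,T[$, consider

$$
X_t=y+\int_s^tf(r,X_r)\,dr+M_t-M_s,\qquad s\le t\le T. \tag{2.7}
$$

This equation has a continuous adapted solution. Indeed, as in [15], the functions

$$
f_k(r,x):=\inf_{q\in\mathbf Q}\{f(r,q)+k|x-q|\}
$$

are Lipschitz in $x$, bounded by $n$, and increase to $f$ locally uniformly in $x$. The corresponding solutions are adapted, and they increase with $k$ by pathwise comparison of ordinary differential equations. Their limit solves (2.7) by dominated convergence.

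Let $\tau_s:=\inf\{t\ge s:n(t-s)+|M_t-M_s|\ge1/n\}\wedge T$. Then $X\in I$ on $[s,\tau_s]$. Consider the process equal to $y$ before $s$, equal to $X$ on $[s,\tau_s]$, and constant afterward. It is a $g$-solution, hence a $g'$-solution. Comparing finite variation parts, we obtain

$$
g(r,X_r,Z_r)=g'(r,X_r,Z_r)\quad\text{a.e. on }]s,\tau_s].
$$

So $H\cap\,]s,\tau_s]$ is null. Since $M$ is continuous, these countably many intervals cover $]0,T[$ a.s. Thus $H$ is null. $\square$

The second lemma is close to Theorem 2.7(ii) of Zheng [21]. An additional argument is needed because $g(t,Z_t)$ may fail to be integrable.

**LEMMA 2.3.** *Let* (H1) *and* (H2) *hold, with $g$ independent of $y$. Let $S$ be a bounded Itô process with $dS_t=-f_t\,dt+Z_t\cdot dB_t$, where $Z\in\mathcal H^2$ and $\int_0^T|f_t|dt<\infty$ a.s. If $f_t\ge g(t,Z_t)$ a.e., then $\mathcal E_g[S_T|\mathcal F_t]\le S_t$ for all $t$.*

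PROOF. Let $(Y,Z')$ solve (1.1) with $\xi=S_T$. Put $D:=S-Y$ and $k_s:=f_s-g(s,Z_s)$, so that $0\le k<\infty$ a.e. Fix $t$ and $\varepsilon>0$. We first find a progressive set $H\subseteq\Omega\times\,]t,T]$ such that

$$
\int_t^T\mathbf 1_Hk_s\,ds<\infty,\qquad \sup_{t\le s\le T}\Big|\int_t^s\mathbf 1_{H^c}\,dD\Big|\le\varepsilon\qquad\text{a.s.} \tag{2.8}
$$

By dominated convergence for stochastic integrals, $R^n:=\int_0^\cdot\mathbf 1_{\{k>n\}}dD$ tends to $0$ uniformly in probability. For $j\ge1$ choose $n_j$ with $P(\sup|R^{n_j}|\ge\varepsilon2^{-j-1})\le2^{-j}$. Set $\tau_0:=t$ and

$$
\tau_j:=\inf\{s\ge\tau_{j-1}:|R^{n_j}_s-R^{n_j}_{\tau_{j-1}}|\ge\varepsilon2^{-j}\}\wedge T.
$$

Then $P(\tau_j<T)\le2^{-j}$, so a.s. $\tau_j=T$ for large $j$. Hence $H:=\bigcup_j\big(]\tau_{j-1},\tau_j]\cap\{k\le n_j\}\big)$ satisfies (2.8).

Now let $\Delta_s:=\int_0^s\mathbf 1_H(dD_r+k_r\,dr)$ and $X:=Y+\Delta$. With $\tilde Z:=\mathbf 1_HZ+\mathbf 1_{H^c}Z'$ we have

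$$
dX_s=-g(s,\tilde Z_s)\,ds+\tilde Z_s\cdot dB_s,
$$

and the drift is a.s. integrable by (2.8). Also $\Delta_t=0$, and $\Delta_s\ge D_s-D_t-\varepsilon$ for $s\ge t$. Thus $\Delta$ is bounded below, and $\Delta_T>\varepsilon$ on $A:=\{D_t<-2\varepsilon\}$.

Let $\tau:=\inf\{s:\Delta_s=\varepsilon\}\wedge T$. The stopped process $X_{\cdot\wedge\tau}$ is bounded, so it is a $g$-solution. So is $Y_{\cdot\wedge\tau}+\varepsilon$. Their terminal values agree on $A$, whereas their values at $t$ differ by $\varepsilon$. By (E2), $P(A)=0$. Let $\varepsilon\downarrow0$. $\square$

**REMARK 2.1.** Corollary 2.1 and Lemma 2.2 extend Chen's uniqueness theorem [4]: if $g,g'$ satisfy (H1) and (H2), and $\mathcal E_g=\mathcal E_{g'}$ is $\|\cdot\|_\infty$-continuous, then $g=g'$. We do not know whether norm continuity can be omitted from this statement. It is not a hypothesis in Section 3, because each property studied there supplies the continuity that is needed.

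## 3. Translation invariance, convexity, subadditivity and positive homogeneity for general $g$-expectations.

All operators in this section act on $L^\infty$. For Lipschitz $g$, each property below extends to $L^2(\mathcal F_T)$ by density. Theorems 3.1–3.4 therefore contain the theorems of [13] with the same numbers.

**3.1. *Translation invariance.***

**THEOREM 3.1 (Translation invariance).** *Under* (H1) *and* (H2), *the following are equivalent:*

(i) $\mathcal E_g[\xi+c]=\mathcal E_g[\xi]+c$ *for all $\xi\in L^\infty$ and $c\in\mathbf R$.*

(ii) $\mathcal E_g[\xi+c|\mathcal F_t]=\mathcal E_g[\xi|\mathcal F_t]+c$ *for all $\xi\in L^\infty$, $c\in\mathbf R$ and $t\le T$.*

(iii) *$g$ does not depend on $y$.*

PROOF. Uniqueness gives (iii) $\Rightarrow$ (ii), and (i) is the case $t=0$ of (ii).

Assume (i). By monotonicity, $\mathcal E$ is $1$-Lipschitz for $\|\cdot\|_\infty$. The family $\mathcal E'_t[\xi]:=\mathcal E_t[\xi+c]-c$ is a continuous $\mathcal F$-expectation with static operator $\mathcal E$. Corollary 2.1 gives (ii).

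Assume (ii). As in [13], consider the shifted generator $g^c(t,y,z):=g(t,y+c,z)$. If $Y$ is a $g$-solution, so is $Y+c$, and hence $Y$ is a $g^c$-solution. By Lemma 2.2, $g=g^c$. Taking all rational $c$ and using continuity in $y$, we get (iii). $\square$

**3.2. *Convexity, subadditivity and positive homogeneity.***

**THEOREM 3.2 (Convexity).** *Under* (H1) *and* (H2), *the following are equivalent:*

(i) *$\mathcal E_g$ is convex.*

(ii) *$\mathcal E_g[\cdot|\mathcal F_t]$ is convex for every $t\le T$.*

(iii) *$g$ does not depend on $y$, and $z\mapsto g(t,z)$ is convex a.e.*

**THEOREM 3.3 (Subadditivity).** *Under* (H1) *and* (H2), *the following are equivalent:*

(i) *$\mathcal E_g$ is subadditive.*

(ii) *$\mathcal E_g[\cdot|\mathcal F_t]$ is subadditive for every $t\le T$.*

(iii) *$g$ does not depend on $y$, and $z\mapsto g(t,z)$ is subadditive a.e.*

Both theorems rest on one proposition.

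**PROPOSITION 3.1.** *Let* (H1) *and* (H2) *hold, with $g$ independent of $y$. Let $\alpha,\beta>0$ satisfy either $\alpha+\beta=1$ or $\alpha=\beta=1$. The following are equivalent:*

(a) $\mathcal E[\alpha\xi+\beta\eta]\le\alpha\mathcal E[\xi]+\beta\mathcal E[\eta]$ *for all $\xi,\eta$.*

(b) $\mathcal E_t[\alpha\xi+\beta\eta]\le\alpha\mathcal E_t[\xi]+\beta\mathcal E_t[\eta]$ *for all $\xi,\eta,t$.*

(c) *A.e.,* $g(t,\alpha z_1+\beta z_2)\le\alpha g(t,z_1)+\beta g(t,z_2)$ *for all $z_1,z_2$.*

PROOF. For (c) $\Rightarrow$ (b), apply Lemma 2.3 to $S_t:=\alpha\mathcal E_t[\xi]+\beta\mathcal E_t[\eta]$. Clearly (b) implies (a).

(a) $\Rightarrow$ (b). We center the variables as in [13]: by Theorem 3.1 and Lemma 1.1(v), we may assume that $\mathcal E_t[\xi]=\mathcal E_t[\eta]=0$. Let $\varepsilon>0$ and $A:=\{\mathcal E_t[\alpha\xi+\beta\eta]\ge\varepsilon\}$. Given $X\in L^\infty$, put $X':=X$ if $\alpha+\beta=1$, and $X':=0$ otherwise. Then $\alpha X+\beta X'=X$. By Lemma 1.1 and (a),

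$$
\begin{aligned}
\mathcal E[\varepsilon\mathbf 1_A+X\mathbf 1_{A^c}]
&\le\mathcal E[(\alpha\xi+\beta\eta)\mathbf 1_A+X\mathbf 1_{A^c}]\\
&\le\alpha\mathcal E[\xi\mathbf 1_A+X\mathbf 1_{A^c}]+\beta\mathcal E[\eta\mathbf 1_A+X'\mathbf 1_{A^c}]\\
&=\alpha\mathcal E[X\mathbf 1_{A^c}]+\beta\mathcal E[X'\mathbf 1_{A^c}]=\mathcal E[X\mathbf 1_{A^c}].
\end{aligned}
$$

Since $\mathcal E$ is $1$-Lipschitz, Lemma 2.1 with $[a,b]=[0,\varepsilon]$ gives $P(A)=0$.

(b) $\Rightarrow$ (c). Let

$$
k(t,z_1,z_2):=g(t,\alpha z_1+\beta z_2)-\alpha g(t,z_1)-\beta g(t,z_2).
$$

Fix $n$, and let $(H,(Z^1,Z^2))$ be a section of the set where $0<k\le n$ and $|z_i|+|g(t,z_i)|\le n$ for $i=1,2$. We must show that $H$ is null. Define

$$
X^i_t:=-\int_0^tg(s,Z^i_s)\,ds+\int_0^tZ^i_s\cdot dB_s,\qquad K_t:=\int_0^tk(s,Z^1_s,Z^2_s)\,ds,
$$

and stop these three processes when $|X^1|+|X^2|$ reaches a level $m$. Then $X^1$, $X^2$ and $X:=\alpha X^1+\beta X^2-K$ are $g$-solutions, and $K$ is bounded and nondecreasing. Hence

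$$
X_t+K_t=\mathcal E_t[X_T+K_t]\le\mathcal E_t[X_T+K_T]\le\alpha X^1_t+\beta X^2_t=X_t+K_t.
$$

So $X+K$ is a $g$-solution with the same martingale part as $X$. As $g$ does not depend on $y$, their drifts agree too, and $K=0$. Letting $m\to\infty$ shows that $H$ is null. $\square$

PROOF OF THEOREMS 3.2 AND 3.3. In both cases (i) implies translation invariance, as observed in [13]. Indeed, if $\mathcal E$ is convex, then $c\mapsto\mathcal E[\xi+c]-c$ is convex on $\mathbf R$ and bounded by $\|\xi\|_\infty$, hence constant. If $\mathcal E$ is subadditive, then $\mathcal E[\xi+c]\le\mathcal E[\xi]+c$ and $\mathcal E[\xi]\le\mathcal E[\xi+c]-c$.

By Theorem 3.1, each of (i)–(iii) thus implies that $g$ does not depend on $y$, and Proposition 3.1 applies. To get a single exceptional null set in Theorem 3.2(iii), take $\alpha=\beta=1/2$ and recall that a finite, Borel, midpoint convex function is convex. $\square$

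**THEOREM 3.4 (Positive homogeneity).** *Under* (H1) *and* (H2), *the following are equivalent:*

(i) *$\mathcal E_g$ is positively homogeneous.*

(ii) *$\mathcal E_g[\cdot|\mathcal F_t]$ is positively homogeneous for every $t\le T$.*

(iii) *For each $\alpha>0$, a.e., $g(t,\alpha y,\alpha z)=\alpha g(t,y,z)$ for all $(y,z)$.*

PROOF. Uniqueness gives (iii) $\Rightarrow$ (ii), and (ii) contains (i).

Assume (i), and let $0\notin[a,b]$ and $0<\varepsilon<1$. If $\xi,\eta\in L_{a,b}$ and $\|\xi-\eta\|_\infty\le\varepsilon\min(|a|,|b|)$, then $\eta$ lies between $(1-\varepsilon)\xi$ and $(1+\varepsilon)\xi$. Since $\xi$ has constant sign, it follows that $|\mathcal E[\eta]-\mathcal E[\xi]|\le\varepsilon|\mathcal E[\xi]|$. Corollary 2.1 therefore applies to $\mathcal E'_t[\xi]:=\alpha^{-1}\mathcal E_t[\alpha\xi]$ and gives (ii).

Under (ii), every $g$-solution is a solution for the generator $\alpha^{-1}g(t,\alpha y,\alpha z)$. Lemma 2.2 gives (iii). $\square$

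**REMARK 3.1.** The proofs of (i) $\Leftrightarrow$ (ii) in Theorems 3.1–3.4 use only Definition 1.1. These equivalences hold for every continuous $\mathcal F$-expectation, whether or not it comes from a BSDE.

**3.3. *Examples.*** We first show that neither strict monotonicity nor the static converse comparison theorem is available under (H1) and (H2).

**EXAMPLE 3.1.** Let $d=1$, $T=2$ and $h(z):=\sqrt{3|z|}$. Put $\tau:=\inf\{t:B_t=1\}\wedge1$ and $A:=\{B_\tau=1\}$. The generators

$$
g_1:=-h(z)\mathbf 1_{\{t\le1\}}+(|z|\wedge1)\mathbf 1_A\mathbf 1_{\{t>1\}},\qquad g_2:=h(z)\mathbf 1_{\{t\le1\}}
$$

are uniformly continuous in $z$ and satisfy (H1) and (H2). Let

$$
W_t:=(B^+_{t\wedge\tau})^3-(t-1)^+\mathbf 1_A,\qquad \zeta_t:=3(B_t^+)^2\mathbf 1_{\{t\le\tau\}}.
$$

Then $W_0=0$, $W_2\ge0$ and, by Itô's formula,

$$
dW_t=\big(h(\zeta_t)-\mathbf 1_A\mathbf 1_{\{t>1\}}\big)dt+\zeta_t\,dB_t.
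$$

Since $h(z)-h(\zeta)\ge-h(z+\zeta)$, Lemma 2.3 applies to $g_1$ and $S_t:=\mathcal E_{g_2}[\xi|\mathcal F_t]+W_t$. It gives

$$
\mathcal E_{g_1}[\xi]\le\mathcal E_{g_1}[\xi+W_2]\le\mathcal E_{g_2}[\xi]\qquad\forall\xi\in L^\infty.
$$

Nevertheless, $g_1>g_2$ on $A\times\,]1,2]$ for all $z\ne0$. Taking $\xi=0$, we also get $\mathcal E_{g_1}[W_2]=0$, although $P(W_2>0)>0$.

**EXAMPLE 3.2.** Both parts of (H1) are needed in Theorems 3.1–3.3, and continuity of the paths is needed in Remark 3.1.

(a) Let $g:=\mathbf 1_{\{y=0\}}|z|^2$. By the occupation times formula, $\int_0^T\mathbf 1_{\{Y_t=0\}}d\langle Y\rangle_t=0$ for every continuous semimartingale $Y$. So (H2) holds and $\mathcal E_g=\mathbf E$, although $g$ depends on $y$.

(b) Let $g:=(2t-T)y$, which does not vanish at $z=0$. Then (H2) holds and again $Y_0=\mathbf E[\xi]$. A similar example appears in [20].

(c) Let $0<s<T$, $A:=\{B^1_s>0\}$, $Q:=P(\cdot|A^c)$ and $g:=(|y|\wedge|z|)\mathbf 1_A\mathbf 1_{\{t>s\}}$. For $t<s$, the measures $Q$ and $P$ are equivalent on $\mathcal F_t$, and we set $\mathcal E_t:=\mathbf E_Q[\cdot|\mathcal F_t]$. For $t\ge s$ we set $\mathcal E_t:=\mathcal E_g[\cdot|\mathcal F_t]$. Then (E1)–(E3) hold, the paths can jump only at $s$, and $\mathcal E_0$ is linear. But $\mathcal E_s$ is not translation invariant. Otherwise $\mathcal E_g=\mathbf E[\mathcal E_s[\cdot]]$ would be translation invariant too, contrary to Theorem 3.1.

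## 4. Risk measures and acceptance sets via $g$-expectations.

**DEFINITION 4.1.** A map $\rho$ on $L^\infty$ is a *monetary* risk measure if it is nonincreasing and $\rho(\xi+c)=\rho(\xi)-c$ for constants $c$. It is a *convex* risk measure if it is also convex, and a *coherent* one if it is in addition positively homogeneous. The family $(\rho^g_t)$ is a *dynamic* risk measure of one of these types if every $\rho^g_t$ has the corresponding properties.

Section 3 has the following immediate consequence.

**THEOREM 4.1.** *Under* (H1) *and* (H2), *the following are equivalent:*

(i) *$\rho^g$ is a monetary (resp. convex, coherent) risk measure.*

(ii) *$(\rho^g_t)$ is a dynamic monetary (resp. convex, coherent) risk measure.*

(iii) *$g$ is a function of $(\omega,t,z)$ only (resp. such a function convex in $z$, such a function sublinear in $z$).*

We now weaken (i). Define the acceptance set at level $c$ by

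$$
\mathcal A_c:=\{\xi\in L^\infty:\rho^g(\xi)\le c\}.
$$

Convexity of all these sets is quasi-convexity of $\rho^g$. Cerreia-Vioglio et al. [3] identified this as the appropriate diversification axiom when translation invariance is not assumed.

For $r,\gamma>0$, say that $g$ satisfies $\mathrm G(r,\gamma)$ if there are $\delta\in\,]0,T]$ and a progressive $\kappa\ge0$ with $\mathbf E\int_0^\delta\kappa_t\,dt<\infty$ such that

$$
|g(t,y,z)|\le\kappa_t+\gamma|z|^2\qquad\text{for }t\le\delta,\ |y|\le r,\ z\in\mathbf R^d.
$$

We consider two growth assumptions:

(H3) $\mathrm G(r,\gamma)$ holds for all $r,\gamma>0$.

(H4) $\mathrm G(r,\gamma)$ holds for some $r,\gamma>0$.

Assumption (H3) covers all Lipschitz generators satisfying (H1), and all generators bounded by $C(1+|z|^p)$ with $p<2$. Assumption (H4) also allows $p=2$.

**THEOREM 4.2.** *Under* (H1)–(H3), *the following are equivalent:*

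(i) *$\mathcal A_c$ is convex for some $c\in\mathbf R$.*

(ii) *$\rho^g$ is quasi-convex.*

(iii) *$(\rho^g_t)$ is a dynamic convex risk measure.*

(iv) *$g$ does not depend on $y$ and is convex in $z$.*

**THEOREM 4.3.** *Under* (H1), (H2) *and* (H4), *$\mathcal A_0$ is closed under addition if and only if $\mathcal E_g$ is subadditive, and $\mathcal A_0$ is a cone if and only if $\mathcal E_g$ is positively homogeneous. In particular, $\mathcal A_0$ is a convex cone if and only if $g$ does not depend on $y$ and is sublinear in $z$.*

The reason is that $\mathcal E_g$ evaluates a quickly resolved lottery almost linearly. Put $h_n:=T/n$.

**PROPOSITION 4.1.** *Let* (H1), (H2) *and* $\mathrm G(r,\gamma)$ *hold, with $4r\gamma\le1$. If $\zeta_n\in L^\infty(\mathcal F_{h_n})$ and $|\zeta_n|\le r$, then*

$$
\limsup_n\big|\mathcal E_g[\zeta_n]-\mathbf E[\zeta_n]\big|\le2\gamma r^2.
$$

PROOF. Let $h_n\le\delta$, and let $(Y,Z)$ be the solution with terminal value $\zeta_n$. Then $|Y|\le r$ and $Y_{h_n}=\zeta_n$. Put $I_n:=\mathbf E\int_0^{h_n}|Z_t|^2dt$ and $K_n:=\mathbf E\int_0^{h_n}\kappa_t\,dt$. Itô's formula for $Y^2$ gives

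$$
I_n\le r^2+2r(K_n+\gamma I_n),
$$

so $I_n\le2r^2+4rK_n$. The result follows because $|Y_0-\mathbf E[\zeta_n]|\le K_n+\gamma I_n$ and $K_n\to0$. $\square$

PROOF OF THEOREMS 4.2 AND 4.3. Let $\mathcal C_c:=-\mathcal A_c=\{\xi:\mathcal E[\xi]\le c\}$. In view of Section 3, it remains only to pass from each property of the set to the corresponding property of $\mathcal E$.

*Step 1.* Let $\zeta_n\in L^\infty(\mathcal F_{h_n})$ satisfy $|\zeta_n|\le R$ and $\mathbf E[\zeta_n]\to m\ne c$, where $c=0$ in the case of Theorem 4.3. We claim that, for all large $n$,

$$
\zeta_n\in\mathcal C_c\quad\text{if }m<c,\qquad\qquad \zeta_n\notin\mathcal C_c\quad\text{if }m>c. \tag{4.1}
$$

Under (H3), apply Proposition 4.1 with $r=R$ and let $\gamma\downarrow0$. This gives $\mathcal E[\zeta_n]\to m$, and hence (4.1).

Under (H4), Proposition 4.1 applies to $\zeta_n/N$ for every large integer $N$, and gives

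$$
\limsup_n\big|\mathcal E[\zeta_n/N]-m/N\big|\le2\gamma R^2/N^2<|m|/N.
$$

Fix such an $N$. Then $\mathcal E[\zeta_n/N]$ has the sign of $m$ for large $n$. If $\mathcal C_0$ is a cone, (4.1) follows.

Suppose instead that $\mathcal C_0$ is closed under addition. For $m<0$, add $N$ copies of $\zeta_n/N$. For $m>0$, the case just proved shows that $m/2-\zeta_n\in\mathcal C_0$ for large $n$. As $m/2\notin\mathcal C_0$, we must have $\zeta_n\notin\mathcal C_0$.

*Step 2.* Let $A_n:=\{B^1_{h_n}>0\}$. For $\xi\in L^\infty$ and $x\in\mathbf R$, put

$$
\Lambda_n(\xi,x):=\xi\mathbf 1_{A_n}+x\mathbf 1_{A_n^c}.
$$

By Lemma 1.1(iv), this variable has the same $g$-expectation as $\zeta_n:=\mathcal E_{h_n}[\xi]\mathbf 1_{A_n}+x\mathbf 1_{A_n^c}$. Continuity of the paths gives $\mathbf E[\zeta_n]\to(\mathcal E[\xi]+x)/2$. So (4.1) holds for $\Lambda_n(\xi,x)$, with $m=(\mathcal E[\xi]+x)/2$.

Suppose now that $\alpha\mathcal C_c+\beta\mathcal C_c\subseteq\mathcal C_c$, where $\alpha,\beta\ge0$ and $(\alpha+\beta)c=c$. Given $\xi,\eta$ and $\varepsilon>0$, set

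$$
x:=2c-\mathcal E[\xi]-\varepsilon,\qquad x':=2c-\mathcal E[\eta]-\varepsilon.
$$

For large $n$, both $\Lambda_n(\xi,x)$ and $\Lambda_n(\eta,x')$ belong to $\mathcal C_c$. Since $\Lambda_n$ is linear, so does $\Lambda_n(\alpha\xi+\beta\eta,\alpha x+\beta x')$. By (4.1),

$$
\mathcal E[\alpha\xi+\beta\eta]+\alpha x+\beta x'\le2c.
$$

Letting $\varepsilon\downarrow0$, we obtain $\mathcal E[\alpha\xi+\beta\eta]\le\alpha\mathcal E[\xi]+\beta\mathcal E[\eta]$.

For a convex set, take $\alpha+\beta=1$. For a set closed under addition, take $\alpha=\beta=1$. For a cone, take $\beta=0$ and use the inequality for both $\alpha$ and $1/\alpha$. $\square$

**REMARK 4.1.** That quasi-convexity of a sum of functions of separate variables forces convexity properties of the summands goes back to Debreu and Koopmans [8]. Ararat, Bilir and Mastrogiacomo [1] used this to show, under mild conditions, that naturally quasi-convex conditional risk measures are convex. Theorem 4.2 assumes much less about the sublevel sets, since it concerns one level and time $0$ only. The additive structure comes from the lotteries $\Lambda_n$.

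**EXAMPLE 4.1.** Assumption (H3) cannot be relaxed to a quadratic bound with a small constant. Let $\gamma>0$, let $f:\mathbf R\to[0,\gamma]$ be smooth and nonconstant, and set $g:=f(y)|z|^2$. Choose $u$ with $u'(y)=\exp(2\int_0^yf(x)\,dx)$. By Itô's formula, a bounded process $Y$ is a $g$-solution exactly when $u(Y)$ is a continuous martingale. Thus (H1) and (H2) hold, and $\mathcal E_g$ is the classical certainty equivalent

$$
\mathcal E_g[\xi]=u^{-1}\big(\mathbf E[u(\xi)]\big).
$$

Since $u$ is increasing and convex, every $\mathcal A_c$ is convex. But $g$ depends on $y$, so $\mathcal E_g$ is not convex, by Theorem 3.2.

**REMARK 4.2.** At quadratic growth, no pointwise condition on $g(t,\cdot,\cdot)$ can characterize quasi-convexity. Both the zero generator and the generator $g$ of Example 4.1 give quasi-convex risk measures. The generator $g\mathbf 1_{\{t>T/2\}}$ coincides with one of them at each time, satisfies (H1)–(H3), and depends on $y$. By Theorem 4.2, none of its acceptance sets is convex.
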